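\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\perf}{\mathrm{perf}}

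\title{A converse to the universal property of Thom ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antol\'in-Camarena and Barthel described the $\E_n$-algebra maps out of the Thom spectrum of an $n$-fold loop map. We show that, for connected loop spaces of finite type and over the spherical Witt vectors of $\overline{\F}_p$, their adjunction becomes an equivalence once the Thom diagonal is remembered, and we determine its image. For $n\ge2$, it follows that an $\E_n$-algebra with torsion-free homology is such a Thom spectrum if and only if it is a torsor under a connected cocommutative Hopf algebra. For $n=\infty$, this characterizes these Thom spectra by the functors they corepresent. The statement fails for $n=1$, and it fails for every $n$ if arbitrary torsion is allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

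\subsection{Motivation}

Let $R$ be an $\E_{n+1}$-ring spectrum and $f\colon X\to\Pic(R)$ an $\E_n$-map. Antol\'in-Camarena and Barthel \cite[Theorem 3.5]{AB} identify the $\E_n$ $R$-algebra maps $Mf\to B$ with the $\E_n$-lifts of $f$ to a space $\Pic(R)_{\downarrow B}$. Thus the Thom spectrum functor is a left adjoint. When $f$ is an infinite loop map, one consequence is that $\Map(Mf,B)$ is either empty or a torsor under $\Map(R[X],B)$; see \cite{CM} and \cite[Corollary 3.18]{AB} for finite $n$. The action comes from the Thom diagonal $Mf\to Mf\otimes\Sigma^\infty_+X$. Rognes \cite[Section 12]{Ro} and Beardsley \cite{Be} study it as a Hopf--Galois structure.

The universal property has since been categorified \cite{CCRY} and extended to equivariant spectra \cite{QZ}. All these results start from a map $f$. Here we start from a ring spectrum, and ask whether the torsor property forces it to be a Thom spectrum.

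In ordinary algebra the analogous statement is false, because a commutative group scheme need not be diagonalizable. Additive groups exist over the sphere too. Their rings of functions are free algebras, which are special cases of the versal algebras of \cite[Section 4]{AB}. We will see that, as soon as $n\ge2$, every connected example of this kind has torsion in its homology.

\subsection{Outline and main results}

By an $\E_n$-\emph{torsor} we mean an $\E_n$-algebra $A$ with a coaction of a connected, $\E_\infty$-cocommutative $\E_n$-Hopf algebra $H$, such that $A\otimes_RA\to A\otimes H$ is an equivalence. The precise conditions are in Definition \ref{def:torsor}. Section \ref{sec:torsors} gives a version of the universal property that takes the coaction into account. It has the following consequence, see Theorem \ref{thm:kummer}.

\begin{thm*}
Let $1\le n\le\infty$, let $R$ be a connective $\E_{n+1}$-ring spectrum and $X$ a connected $\E_n$-space. Then $f\mapsto Mf$ is an equivalence from the space of $\pi_0R$-orientable $\E_n$-maps $X\to BGL_1R$ to the space of $\E_n$-torsors $A$ under $\Sigma^\infty_+X$ with $\pi_0A=\pi_0R$.
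\end{thm*}

Next we remove the space $X$ from the hypotheses. Let $k=\overline{\F}_p$ and $W=W(k)$, and let $\bS$ be the spherical Witt vectors of $k$. In Section \ref{sec:frob} we show that the Thom spectrum functor over $\bS$ is an equivalence onto those torsors for which the Frobenius of $H$ is invertible, see Theorem \ref{thm:equiv}. Section \ref{sec:torsionfree} proves that this condition is often automatic. The outcome is our main result, Theorem \ref{thm:main} and Corollary \ref{cor:points}.

\begin{thm*}
Let $2\le n\le\infty$, and let $A$ be a connective $p$-complete $\E_n$-algebra over $\bS$ with $\pi_0A=W$. Suppose that each $H_m(A;W)$ is finitely generated and torsion-free. Then every torsor structure on $A$ is the Thom diagonal of an essentially unique $n$-fold loop map $X\to BGL_1\bS$ with $X$ connected and $p$-complete.

In particular, for $n=\infty$, the algebra $A$ is the Thom spectrum of an infinite loop map with connected source if and only if $\Map(A,-)$ is a pseudo-torsor under a commutative group functor corepresented by a connective algebra.
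\end{thm*}

The hypothesis on homology holds whenever $A$ has even cells. Section \ref{sec:applications} also contains a version over an arbitrary connective $\bS$-algebra $R$, a criterion that allows torsion when $n=\infty$, and the corresponding classification over the $p$-complete sphere. It ends with examples showing that the theorem fails for $n=1$, that it fails for all $n$ without a hypothesis on homology, and that $\bS$ can be replaced neither by $S^0_p$ nor by $k$. We do not treat disconnected $X$ or nonconnective $R$.

The recognition of spaces among coalgebras is due to Mandell \cite{Ma} and Bachmann--Burklund \cite{BB} over $k$, and to Riedel \cite{Ri} over $\bS$. We use their theorems as input. The Frobenius that we use comes from the work of Nikolaus--Scholze \cite{NS}, Yuan \cite{Yu} and Nikolaus \cite{Ni}. A relative of the main theorem in degree zero is the fact that $\mathbb{G}_a$ does not lift to a group scheme over the sphere, see Szafarczyk \cite[Example 4.4.1]{Sz}.

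\section{Thom spectra as torsors}\label{sec:torsors}

\subsection{Ordinary torsors}

Let $\Gamma$ be a group and $R$ a commutative ring. A coaction of $R[\Gamma]$ on an $R$-algebra $A$ is a grading $A=\bigoplus A_x$. The summand $A_x$ consists of the elements on which the coaction is $a\mapsto a\otimes x$. If $A$ is a faithfully flat torsor, then $A_x$ becomes free of rank one after base change to $A$, so it is invertible by descent. Then $x\mapsto A_x$ is a monoidal functor $\Gamma\to\Pic(R)$ whose colimit is $A$. This is classical Kummer theory.

We will follow the same steps. When $\Gamma$ is replaced by a connected space, the map $R\to A$ is no longer flat, and an induction over Postnikov towers takes the place of descent.

\subsection{Coalgebras and comodules}

\begin{conv}\label{conv}
Fix $1\le n\le\infty$. In this section we treat two settings at once.
\begin{itemize}
\item In the \emph{integral setting}, $\bS=S^0$ and $q=0$.
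\item In the \emph{$p$-adic setting}, $q=p$ and $\bS$ is the connective $p$-complete $\E_\infty$-ring with $\F_p\otimes\bS=k$, see \cite[Example 5.2.7]{Ell2}. All modules, colimits and tensor products are then $p$-completed.
\end{itemize}
Undecorated tensor products are over $\bS$. We fix a nonzero connective $\E_{n+1}$-algebra $R$ over $\bS$, and put $\kappa=\pi_0R/q$.
\end{conv}

We often use Nakayama's lemma: a bounded below $R$-module $N$ is $m$-connective as soon as $\kappa\otimes_RN$ is.

A \emph{coalgebra} is an $\E_\infty$-coalgebra in $\Mod_\bS$. The product of coalgebras is their tensor product, and $\bS$ is the terminal coalgebra. The functor $X\mapsto\bS[X]$ from spaces to coalgebras has the right adjoint $\Pt(C)=\Map(\bS,C)$. An \emph{$\E_n$-Hopf algebra} is an $\E_n$-monoid $H$ in coalgebras which is connective and has $\pi_0H=\pi_0\bS$. So all our Hopf algebras are connected and cocommutative.

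Let $\cP$ be the $\infty$-category of pairs $(C,M)$ of a coalgebra and a comodule over it. Colimits and tensor products in $\cP$ are computed on the underlying modules, by the duals of \cite[Sections 3.2.2 and 3.2.4]{HA}. Let $\cP_R$ be the $\E_n$-monoidal $\infty$-category of left modules over the $\E_{n+1}$-algebra $(\bS,R)$ in $\cP$. Its objects are pairs in which $M$ is a $C$-comodule in $R$-modules, and its tensor product is $(C\otimes C',M\otimes_RM')$.

\begin{defn}\label{def:torsor}
An \emph{$\E_n$-torsor} over $R$ is an $\E_n$-algebra $(H,A)$ in $\cP_R$ such that
\begin{enumerate}
\item $H$ is a Hopf algebra, $A$ is connective, and the unit induces $\kappa\cong\pi_0A/q$;
\item the Galois map $A\otimes_RA\to A\otimes_RA\otimes H\to A\otimes H$ is an equivalence.
\end{enumerate}
\end{defn}

There is also a notion that does not mention the multiplication. An object of the $\E_n$-monoidal slice of $\cP_R$ over $(\bS,\kappa)$ is a pair $(C,M)$ with an $R$-linear map $u\colon M\to\kappa$. Together with the coaction, $u$ induces a $\kappa$-linear map of comodules
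\[\theta\colon\kappa\otimes_RM\longrightarrow\kappa\otimes C.\]
We call $(C,M,u)$ a \emph{Thom pair} if $C$ and $M$ are connective and $\theta$ is an equivalence. Thom pairs span a full $\E_n$-monoidal subcategory $\cT$ of the slice. By Nakayama's lemma, a map of Thom pairs is an equivalence if it is one on coalgebras.

\begin{lemma}\label{lem:torsorpair}
The $\infty$-category of $\E_n$-torsors is equivalent to that of the $\E_n$-algebras $(H,A,u)$ in $\cT$ for which $H$ is a Hopf algebra.
\end{lemma}

\begin{proof}
Under condition (1), the space of $\E_n$ $R$-algebra maps $u\colon A\to\kappa$ is contractible, since $\kappa$ is discrete. The Galois map is left $A$-linear, and its base change along $u$ is $\theta$. By Nakayama's lemma over $A$, condition (2) holds if and only if $\theta$ is an equivalence. Finally, if $\theta$ is an equivalence and $H$ is a Hopf algebra, then $\pi_0\theta$ gives $\pi_0A/q\cong\kappa$.
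\end{proof}

\subsection{The universal property with a coaction}

Let $G\subseteq GL_1R$ be the union of the components which map to $1\in\kappa$. We identify $BG$ with the full subcategory of $(\Mod_R)_{/\kappa}$ on the objects equivalent to $R\to\kappa$. This full subcategory is an $\infty$-groupoid, because $\pi_0R\to\kappa$ detects units. For connected $X$, an $\E_n$-map $X\to BG$ is the same as a $\kappa$-orientable $\E_n$-map $X\to BGL_1R$.

The $\E_n$-monoidal functor $L\mapsto(\bS,L)$ on $BG$ extends by colimits to an $\E_n$-monoidal functor on $\cS_{/BG}$, the $\infty$-category of presheaves on $BG$ with Day convolution \cite[Section 4.8.1]{HA}. We write it as
\[\Th(X,f)=(\bS[X],Mf).\]
It lands in $\cT$, since for $\Th(X,f)$ the map $\theta$ is the colimit of the equivalences $\kappa\otimes_Rf(x)\to\kappa$. The $\E_n$-algebras in $\cS_{/BG}$ are the $\E_n$-maps $X\to BG$, and the resulting algebra structure on $Mf$ is the one of \cite{AB}; see \cite[Section 7]{CCRY}.

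For $(C,M)\in\cP_R$ and $x\in\Pt(C)$, let $M_x=\Tot(M\otimes C^{\otimes\bullet})$ be the cotensor product of $M$ with the comodule $\bS$ determined by $x$. The fiber of the map
\[\Map_{\cP_R}((\bS,L),(C,M))\longrightarrow\Pt(C)\]
over $x$ is $\Map_R(L,M_x)$.

\begin{lemma}\label{lem:fiber}
If $(C,M,u)$ is a Thom pair, then $M_x\to M\to\kappa$ is an object of $BG$ for every $x\in\Pt(C)$.
\end{lemma}

\begin{proof}
Consider the exact functor $\Phi(Y)=(Y\otimes_RM)_x$ on right $R$-modules. If $Y$ is a $\kappa$-module, then $\theta$ identifies $Y\otimes_RM$ with the cofree comodule $Y\otimes C$. So $\Phi(Y)\simeq Y$, naturally in the $\kappa$-module $Y$.

Let $Y$ be connective. Put $Y'=Y$ in the integral setting and $Y'=Y/p$ in the $p$-adic one. Each truncation $\tau_{\le s}Y'$ has a natural finite filtration whose quotients are connective $\kappa$-modules, so $\Phi(\tau_{\le s}Y')$ is connective. As $M$ and $C$ are connective, $\Phi(Y')=\lim_s\Phi(\tau_{\le s}Y')$. Therefore $\Phi(Y')$, and hence $\Phi(Y)$, is $(-1)$-connective.

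It follows that $\Phi$ preserves sums of connective modules. Indeed, in any finite range of degrees we may replace each summand $Y$ by $\tau_{\le s}Y'$ for a fixed $s$, and the filtration reduces us to $\kappa$-modules. The comparison map
\[Y\otimes_R\Phi(R)\longrightarrow\Phi(Y)\]
is thus an equivalence for free $Y$. By exactness and the connectivity bound, it is an equivalence for all connective $Y$.

Taking $Y=\kappa$, we find that $u$ induces $\kappa\otimes_RM_x\simeq\kappa$. By Nakayama's lemma $M_x$ is connective, and a lift of $1\in\kappa$ to $\pi_0M_x$ defines an equivalence $R\to M_x$ over $\kappa$.
\end{proof}

\begin{thm}\label{thm:kummer}
\leavevmode
\begin{enumerate}
\item For an $\E_n$-torsor $(H,A)$, the assignment $x\mapsto A_x$ is an $\E_n$-map $\Pt(H)\to BG$. For any $\E_n$-map $f\colon X\to BG$ with $X$ connected, the space of maps of torsors $(\bS[X],Mf)\to(H,A)$ is the space of $\E_n$-lifts in the diagram
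\[\xymatrix{&\Pt(H)\ar[d]\\ X\ar[r]_-f\ar@{-->}[ur]&BG.}\]
\item The following square of $\infty$-categories is a pullback:
\[\xymatrix{\{\E_n\text{-maps }X\to BG,\ X\text{ connected}\}\ar[r]^-{\Th}\ar[d]&\{\E_n\text{-torsors}\}\ar[d]\\
\{\text{connected }\E_n\text{-spaces}\}\ar[r]^-{\bS[-]}&\{\E_n\text{-Hopf algebras}\}.}\]
In particular, $\Map_{\E_n}(X,BG)$ is equivalent to the $\infty$-category of torsors under $\bS[X]$.
\end{enumerate}
\end{thm}

\begin{proof}
The right adjoint of $\Th$ sends $(C,M,u)$ to the space of objects $L\in BG$ equipped with a map $(\bS,L)\to(C,M)$ over $(\bS,\kappa)$. This space maps to $\Pt(C)$. For a Thom pair, Lemma \ref{lem:fiber} identifies the fiber over $x$ with the contractible space $BG_{/M_x}$. So on $\cT$ the right adjoint is given by $\Pt(C)\to BG$, $x\mapsto M_x$. Since $\Th$ is $\E_n$-monoidal, the adjunction passes to $\E_n$-algebras. With Lemma \ref{lem:torsorpair}, this proves (1).

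For (2) it suffices, again by Lemma \ref{lem:torsorpair}, to show that the $\E_n$-monoidal functor
\[\cS_{/BG}\longrightarrow\cS\times_{\{\text{coalgebras}\}}\cT\]
is an equivalence. We have $\Map(\Th(X,f),\Th(Y,g))\simeq\Map_{/BG}(X,\Pt(\bS[Y]))$. The unit $Y\to\Pt(\bS[Y])$ is a map over $BG$, so pulling this space back along $\Map(X,Y)\to\Map(X,\Pt(\bS[Y]))$ gives $\Map_{/BG}(X,Y)$. This proves full faithfulness.

Given a Thom pair $(\bS[X],M,u)$, let $f$ be the composite $X\to\Pt(\bS[X])\to BG$. The adjoint map $\Th(X,f)\to(\bS[X],M)$ is the identity on coalgebras, and so it is an equivalence.
\end{proof}

\begin{rmk}
The functor $\Th$ and its right adjoint can be formed in the same way on $\cS_{/\Pic(R)}$, without slicing over $\kappa$. On an algebra of the form $(\bS,B)$, the right adjoint then returns $\Pic(R)_{\downarrow B}$, which is the theorem of \cite{AB}. Lemma \ref{lem:fiber} says that for a torsor the corresponding space collapses to $\Pt(H)$.
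\end{rmk}

\section{The Frobenius of a Hopf algebra}\label{sec:frob}

From now on we work in the $p$-adic setting. We write $H_*(M)=\pi_*(k\otimes M)$ and $H_*(M;W)=\pi_*(W\otimes M)$, and $H^*(M)$ is the $k$-linear dual of $H_*(M)$. A module has \emph{finite type} if it is bounded below and each $H_m(M)$ is finite-dimensional. Equivalently, it has a bounded below cell structure with finitely many cells in each dimension. The coalgebras in this section are connective.

\subsection{Frobenius and nilpotence}

The functor $T(M)=(M^{\otimes p})^{tC_p}$ is exact and lax symmetric monoidal. The Tate diagonal of \cite[Sections III.1 and III.3]{NS} gives a lax symmetric monoidal transformation of functors to spectra
\[\Delta\colon M\longrightarrow(M^{\otimes_{S^0}p})^{tC_p}\longrightarrow T(M).\]
The first arrow is a $p$-completion for every bounded below spectrum $M$, by the Segal conjecture in the form \cite[Theorem III.1.7]{NS}.

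\begin{lemma}\label{lem:segal}
The map $\Delta$ is an equivalence if $M$ has finite type.
\end{lemma}

\begin{proof}
Source and target are exact, $p$-complete, and compatible with the limit of the Postnikov tower of $M$. So we may assume that $M=k=\bS\otimes_{S^0}\F_p$. Choose a basis $\{e_i\}$ of $k$ over $\F_p$, and lift it to $\pi_0\bS$. Then $k^{\otimes_{S^0}p}$ is the sum of an induced $C_p$-spectrum and the diagonal part $\bigoplus_ie_i^{\otimes p}\,\F_p^{\otimes_{S^0}p}$. The diagonal part maps by an equivalence to $k^{\otimes p}=\bS\otimes_{S^0}\F_p^{\otimes_{S^0}p}$, because $\{e_i^p\}$ is again a basis of $k$. So the second arrow is an equivalence too.
\end{proof}

The \emph{Frobenius} of a finite type coalgebra $C$ is the composite
\[\varphi\colon C\longrightarrow(C^{\otimes p})^{hC_p}\longrightarrow T(C)\xrightarrow{\Delta^{-1}}C.\]
It is a lax symmetric monoidal endomorphism of the forgetful functor to spectra. On the unit it is an automorphism $\tau$ of $\bS$, which lifts the inverse of the Frobenius of $k$. Hence $\varphi\colon C\to\tau_*C$ is a transformation between symmetric monoidal functors to $\bS$-modules. It is therefore a map of coalgebras, and a map of $\E_n$-Hopf algebras when $C$ is one.

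Each $H_m(C)$ is the direct sum of a subspace on which $\varphi$ is bijective and a subspace on which it is nilpotent. We call $C$ \emph{perfect} if $\varphi$ is bijective on $H_*(C)$, and \emph{unipotent} if $\varphi$ is nilpotent on $H_m(C)$ for every $m>0$.

The cochains of $C$ form an $\E_\infty$-algebra over $k$, so $H^*(C)$ carries power operations. Let $P^0$ be the one of degree zero.

\begin{lemma}\label{lem:nil}
Let $C$ be a finite type coalgebra and $y\in H^m(C)$, regarded as a map $C\to\Sigma^mk$.
\begin{enumerate}
\item We have $P^0y=0$ if and only if $y\circ\varphi=0$. Thus $C$ is perfect if and only if $P^0$ is bijective.
\item If $y\circ\varphi^j=0$, then $y^{p^j}=0$. In particular, if $C$ is unipotent, then every element of positive degree in $H^*(C)$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The total power operation on $y$ is a map $C\to(\Sigma^{pm}k)^{hC_p}$, and its target is a summand of $(\Sigma^{pm}k)^{tC_p}$. By naturality of $\Delta$, the resulting map to the Tate construction is
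\[C\xrightarrow{\varphi}C\xrightarrow{y}\Sigma^mk\xrightarrow{\Delta}T(\Sigma^mk)\longrightarrow(\Sigma^{pm}k)^{tC_p}.\]
So each component of the total operation has the form $\vartheta\circ y\circ\varphi$ for a map $\vartheta$ of Eilenberg--Mac Lane spectra. For $P^0$, the map $\vartheta$ is a unit times the Frobenius of $k$. This is clear for $m=0$, and follows in general by exactness. This proves (1). Another component is $y^p$. Iterating, we see that $y^{p^j}$ factors through $y\circ\varphi^j$.
\end{proof}

\subsection{Perfect Hopf algebras}

The bar construction $BH=|H^{\otimes\bullet}|$ of a finite type $\E_n$-Hopf algebra is a simply connected $\E_{n-1}$-Hopf algebra of finite type. The bar spectral sequence has $E^1_s=\widetilde H_*(H)^{\otimes s}$, on which $\varphi$ acts as $\varphi^{\otimes s}$. So $BH$ is perfect if $H$ is perfect, and unipotent if $H$ is unipotent.

\begin{lemma}\label{lem:em}
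Let $C\to D$ be a map of finite type coalgebras, with $D$ pointed and $H_0(D)=k$. Suppose that $H_1(D)=0$, or that $H_*(C)$ is a cofree $H_*(D)$-comodule. Then the fiber $C\times_D\bS$ has finite type, and its underlying module is the cobar construction $\Tot(C\otimes D^{\otimes\bullet})$. In the second case its homology is the cotensor product $H_*(C)\mathbin{\square}_{H_*(D)}k$.
\end{lemma}

\begin{proof}
Put $Y^\bullet=C\otimes D^{\otimes\bullet}$. The layers $\Sigma^{-s}C\otimes\bar D^{\otimes s}$ of its Tot tower are connective, where $\bar D=D/\bS$. So $\Tot\,Y^\bullet$ is bounded below, and its formation commutes with tensoring by finite type modules, in particular by $k$. Under the first hypothesis the connectivity of the layers tends to infinity. Under the second, the homology spectral sequence is concentrated on the line $s=0$ at $E^2$. In both cases $\Tot\,Y^\bullet$ has finite type.

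Consequently $(\Tot\,Y^\bullet)^{\otimes j}\simeq\Tot((Y^\bullet)^{\otimes j})$ for all $j$. Coalgebras are symmetric monoidal functors $\mathrm{Fin}^{\mathrm{op}}\to\Mod_\bS$, and we have shown that the pointwise limit of $Y^\bullet$ is still symmetric monoidal. It is therefore the limit in coalgebras, which is the fiber.
\end{proof}

In particular, the canonical map of $\E_1$-Hopf algebras
\begin{equation}\label{eq:loop}
H\longrightarrow\Omega BH
\end{equation}
is an equivalence for $H$ of finite type. Indeed, after tensoring with $k$ it is the unit of the bar--cobar adjunction for a connected algebra over a field \cite{HMS}. The same holds for finite type Hopf algebras over any field.

We need the following results.

\begin{thm}[Mandell, Bachmann--Burklund, Riedel]\label{thm:cited}
\leavevmode
\begin{enumerate}
\item Let $E$ be a connective $\E_\infty$-coalgebra over $k$ with finite-dimensional homotopy groups, $\pi_0E=k$ and $\pi_1E=0$. If $P^0$ acts bijectively on the dual of $\pi_*E$, then $E\simeq k[Y]$ for a simply connected $p$-complete space $Y$.
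\item If $Y$ is connected, and $C$ is a connective coalgebra over $\bS$ with $k\otimes C\simeq k[Y]$, then $C\simeq\bS[Y]$.
\item The functor $X\mapsto\bS[X]$ is fully faithful on connected, nilpotent, $p$-complete spaces.
\end{enumerate}
\end{thm}

Part (1) is the Characterization Theorem of \cite{Ma}, or \cite[Theorem 1.3]{BB}. It is stated there for cohomology spanned by fixed vectors, which is equivalent by Lang's theorem. Part (2) is \cite[Theorem A]{Ri}. Part (3) is its corollary in the introduction of \cite{Ri}, which also uses \cite[Theorem 1.2]{BB}.

\begin{thm}\label{thm:equiv}
For $1\le n\le\infty$, the functor $f\mapsto(\bS[X],Mf)$ is an equivalence between the following $\infty$-categories:
\begin{enumerate}
\item $n$-fold loop maps $f\colon X\to BG$, where $X$ is connected and $p$-complete, and has finite type mod $p$ homology;
\item $\E_n$-torsors $(H,A)$ over $R$, where $H$ is perfect of finite type.
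\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:kummer}(2), it is enough to show that $X\mapsto\bS[X]$ is an equivalence from these $\E_n$-spaces to perfect finite type $\E_n$-Hopf algebras. The coalgebra $\bS[X]$ is perfect, because $P^0$ is the identity on $H^*(X;\F_p)$. A connected loop space is nilpotent, and $\bS[-]$ preserves products. So by Theorem \ref{thm:cited}(3) the functor is fully faithful, and for essential surjectivity we need only realize the underlying coalgebra of a perfect $H$.

The coalgebra $BH$ is perfect and simply connected. By Lemma \ref{lem:nil}(1) and Theorem \ref{thm:cited}, we have $BH\simeq\bS[Y]=B\bS[\Omega Y]$ for a simply connected $p$-complete space $Y$ of finite type. This equivalence may be taken to be pointed, since $\Pt(\bS[Y])\simeq Y$ is connected. Now \eqref{eq:loop} gives $H\simeq\bS[\Omega Y]$.
\end{proof}

\subsection{The unipotent part}

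\begin{prop}\label{prop:unip}
Let $n\ge2$, and let $H$ be a finite type $\E_n$-Hopf algebra which is not perfect. Then there is a map $U\to H$ of finite type $\E_n$-Hopf algebras such that $U$ is unipotent, $U\not\simeq\bS$, and $H_*(U)$ is a tensor factor of the algebra $H_*(H)$. If $H_*(H;W)$ is torsion-free, then so is $H_*(U;W)$.
\end{prop}

\begin{proof}
Let $H_\perf$ be the colimit of the sequence $H\to\tau_*H\to\tau_*^2H\to\cdots$ of Frobenius maps. The map $H_*(H)\to H_*(H_\perf)$ is a surjection of commutative and cocommutative Hopf algebras, whose kernel is the part on which $\varphi$ is nilpotent. It is split by the sub-Hopf algebra on which $\varphi$ is bijective. Hence
\[H_*(H)\cong K\otimes_kH_*(H_\perf)\]
as Hopf algebras, where $K$ is the Hopf kernel \cite[Section 4]{MM}. Since $H$ is not perfect, $K\ne k$.

Let $U$ be the fiber of $H\to H_\perf$. It is an $\E_n$-monoid in coalgebras, and $H_*(U)=K$ by Lemma \ref{lem:em}. The elements of positive degree in $K$ map to zero in $H_*(H_\perf)$, so $U$ is unipotent.

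If $H_*(H;W)$ is torsion-free, then all differentials in the Bockstein spectral sequence of $H$ vanish. As $H_*(U)\to H_*(H)$ is injective, induction on the page shows the same for $U$.
\end{proof}

\section{Hopf algebras with torsion-free homology}\label{sec:torsionfree}

By Lemma \ref{lem:nil}, the bar constructions of a unipotent Hopf algebra have only nilpotent cohomology classes in positive degrees. In this section we show that a second multiplication and the absence of torsion produce a class which is not nilpotent.

\subsection{Detecting powers}

Write $\sigma\colon\widetilde H_m(H)\to H_{m+1}(BH)$ for the homology suspension. We have
\[H^*(BH)=\Ext^*_{k\otimes H}(k,k),\]
and the cup product agrees with the composition product by the Eckmann--Hilton argument. So this ring is functorial for maps of augmented $\E_1$-algebras into $k\otimes H$.

Fix $e\ge1$, which we take to be odd unless we work in characteristic $2$. For $1\le j\le\infty$, let $F_j$ be the free associative differential graded algebra, over $k$ or over $W$, on generators $w_i$ with $1\le i\le j$, where
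\[|w_i|=i(e+1)-1,\qquad dw_i=\sum_{a+b=i}w_aw_b.\]
Over $k$, it is the cobar construction on the dual of $k[u]/u^{j+1}$, where $|u|=e+1$. Hence $\Ext_{F_j}(k,k)=k[u]/u^{j+1}$, read as $k[u]$ for $j=\infty$. The algebra $F_\infty$ is equivalent to the exterior algebra on $w_1$. We obtain:

\begin{lemma}\label{lem:detect}
Suppose that an $\E_1$-map $F_j\to k\otimes H$ sends $w_1$ to $w$, and that $y\in H^{e+1}(BH)$ satisfies $\langle y,\sigma w\rangle\ne0$. Then $y^i\ne0$ for all finite $i\le j$.
\end{lemma}

\begin{proof}
The induced ring map $H^*(BH)\to k[u]/u^{j+1}$ sends $y$ to $\pm\langle y,\sigma w\rangle u$.
\end{proof}

The next two lemmas supply the hypotheses of Lemma \ref{lem:detect} for classes of odd degree.

\begin{lemma}\label{lem:exterior}
Let $H$ be a finite type $\E_2$-Hopf algebra with $H_*(H;W)$ torsion-free. If $e$ is odd, then every $w\in H_e(H)$ is the image of $w_1$ under an $\E_1$-map $F_\infty\to k\otimes H$.
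\end{lemma}

\begin{proof}
Put $L=W[1/p]$ and $H_L=(W\otimes H)[1/p]$. We first show that $H_L$ is equivalent, as an $\E_1$-algebra, to a graded commutative algebra with zero differential. Since $H$ is $\E_2$, the coalgebra $BH_L$ is a Hopf algebra. By Hopf's theorem its cohomology is a free graded commutative algebra. In characteristic zero, this implies that its cochains form a free $\E_\infty$-algebra. Hence $BH_L\simeq B\Sym(V)$ as pointed coalgebras, for a graded $L$-vector space $V$ whose elements are primitive in $\Sym(V)$. By \eqref{eq:loop} over $L$, we get $H_L\simeq\Sym(V)$ as $\E_1$-algebras.

Now lift $w$ to $H_e(H;W)$. This defines a map $F_1\to W\otimes H$. The obstruction to extending a map $F_{j-1}\to W\otimes H$ over $F_j$ is the image of the cycle $\sum_{a+b=j}w_aw_b$. As $F_{j-1}$ is cofibrant, the composite to $\Sym(V)$ is represented by a strict map. The $w_i$ have odd degree, so their images anticommute, and the cycle goes to zero. The obstruction is therefore a torsion element of $H_*(H;W)$, and it vanishes. We obtain a map $F_\infty\to W\otimes H$, which we reduce mod $p$.
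\end{proof}

The following is the analogue for Hopf algebras of a theorem of Clark \cite{Cl} on loop spaces. The proof uses the same kind of analysis of the bar spectral sequence.

\begin{lemma}\label{lem:clark}
Let $H$ be a finite type $\E_2$-Hopf algebra such that the elements of odd degree in $H_*(H)$ square to zero. If $w$ is indecomposable of odd degree, then $\sigma w\ne0$.
\end{lemma}

\begin{proof}
Consider the spectral sequence
\[E_2=\Ext_{H_*(H)}(k,k)\Longrightarrow H^*(BH).\]
Both the multiplication and the comultiplication of $H$ are $\E_1$-maps. So this is a spectral sequence of Hopf algebras, and the differentials preserve primitives. Below, ``even'' and ``odd'' refer to total degree.

By Borel's theorem \cite[Theorem 7.11]{MM}, the algebra $H_*(H)$ is a tensor product of exterior algebras on odd generators and of polynomial or truncated polynomial algebras on even generators. Computing $\Ext$ for each factor, we find that $E_2$ is generated by primitives of two kinds:
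\begin{itemize}
\item a space $V$ of odd classes of filtration $1$;
\item even classes of filtration $1$ or $2$, which generate a polynomial algebra $P$.
\end{itemize}
The squares of elements of $V$ lie in $P$; they vanish if $p$ is odd. Moreover, $E_2$ is free over $P$ on the square-free monomials in a basis of $V$.

We claim that each $E_r$ has the same description, with $V$ replaced by a subspace $V_r$ and $P$ replaced by a quotient $P_r$, whose ideal of relations is generated by primitives of filtration at most $r$. Assume this for some $r\ge2$. The primitives of $E_r$ are spanned by the generators and their iterated $p$th powers. So those of filtration at least $3$ lie in $P_r$, and are even. It follows that $d_r$ vanishes on $P_r$. Hence $(E_r,d_r)$ is the Koszul complex of the map $d_r\colon V_r\to P_r$, whose image $D$ consists of primitives of filtration $r+1$.

The $p$th power map is injective on primitives of $P_r$ of filtration greater than $r$. To see this, lift such a primitive to a primitive $z\in P$, and suppose that $z^p$ is a relation. Then $z^p$ is a linear combination of iterated $p$th powers of the generating relations, each of which has filtration at most $r$. Since $k$ is perfect and $P$ is reduced, $z$ is already a relation.

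Thus a basis of $D$ generates a polynomial sub-Hopf algebra of $P_r$. The algebra $P_r$ is free over it \cite[Theorem 4.4]{MM}. So $E_{r+1}$ has the required form, with $V_{r+1}=\ker(d_r|_{V_r})$ and $P_{r+1}=P_r/(D)$. This proves the claim.

In particular, the even classes of filtration $1$ are permanent cycles. These classes are the linear forms on the indecomposables of odd degree. So some $y\in H^*(BH)$ has $\langle y,\sigma w\rangle\ne0$.
\end{proof}

\subsection{Automatic perfection}

\begin{thm}\label{thm:perfect}
Let $n\ge2$. Every finite type $\E_n$-Hopf algebra $H$ with $H_*(H;W)$ torsion-free is perfect.
\end{thm}

\begin{proof}
Suppose not. By Proposition \ref{prop:unip}, there is a unipotent $\E_2$-Hopf algebra $U\not\simeq\bS$ of finite type with torsion-free homology. Then $BU$ and $B^2U$ are unipotent, where $B$ denotes the bar construction. By Lemma \ref{lem:nil}(2), all their cohomology classes of positive degree are nilpotent. We will contradict this.

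Assume first that $H_*(U)$ is nonzero in some odd degree, and let $w\ne0$ be a class of the lowest odd degree. It is indecomposable. The ring $H_*(U;W)$ is graded commutative and torsion-free, so the classes of odd degree square to zero, also for $p=2$. Lemma \ref{lem:clark} gives $y\in H^*(BU)$ with $\langle y,\sigma w\rangle\ne0$. By Lemmas \ref{lem:exterior} and \ref{lem:detect}, $y$ is not nilpotent.

Now assume that $H_*(U)$ is even. Let $x\ne0$ be a class of the lowest positive degree $d$. Regard the commutative algebra $k[t]$, with $|t|=d$, as an $\E_2$-algebra. Its bar construction is the exterior algebra on $\sigma t$, and its double bar construction is a divided power algebra on a class of degree $d+2$.

A connected $\E_2$-algebra over a field has a cell structure whose cells of dimension $m$ are indexed by a basis for the reduced homology of its double bar construction in degree $m+2$ \cite[Theorems 11.21 and 13.7]{GKRW}. So $k[t]$ has only even $\E_2$-cells, as observed by Lurie \cite{Rot}. The attaching maps have odd degree, and hence there is an $\E_2$-map $k[t]\to k\otimes U$ sending $t$ to $x$. Its bar construction is an $\E_1$-map $F_\infty\to k\otimes BU$ sending $w_1$ to $\sigma x$, where $e=d+1$. As $d$ is minimal, $\sigma^2x\ne0$. Lemma \ref{lem:detect}, applied to $BU$, gives a class in $H^{d+2}(B^2U)$ which is not nilpotent.
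\end{proof}

For $n=\infty$ we can also say something in the presence of torsion. Let $x$ be a class of degree $d>0$ in the homotopy of a connected $\E_\infty$-algebra over $k$. We call $x$ \emph{versal} if all the Dyer--Lashof operations
\[Q^sx\quad(s>d)\quad\text{if }p=2,\qquad\qquad\beta Q^sx\quad(2s>d+1)\quad\text{if $p$ is odd}\]
are nonzero modulo decomposables. The generator of a free algebra is an example.

\begin{prop}\label{prop:versal}
If a finite type $\E_\infty$-Hopf algebra $H$ is not perfect, then $H_*(H)$ contains a versal class.
\end{prop}

\begin{proof}
By Proposition \ref{prop:unip}, we may assume that $H$ is unipotent and $H\not\simeq\bS$. Let $d$ be the lowest positive degree in $H_*(H)$. Suspension identifies $H_d(H)$ with $H_{d+j}(B^jH)$, compatibly with $\varphi$. Choose a linear form $y$ on $H_d(H)$ with $y\circ\varphi=0$, and a class $x$ with $\langle y,x\rangle\ne0$.

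Let $j\ge1$, with $e=d+j$ odd if $p$ is odd, and put $z=\sigma^jx$. Regarded as a class in $H^{e+1}(B^{j+1}H)$, the form $y$ satisfies $y^p=0$ by Lemma \ref{lem:nil}(2). By Lemma \ref{lem:detect}, there is no map $F_p\to k\otimes B^jH$ with $w_1\mapsto z$.

Let $S$ be the free $\E_\infty$-algebra over $k$ on a class $\iota$ of degree $e$, graded by weight. By \cite[Chapter I]{CLM}, its homotopy vanishes in weights $2,\dots,p-1$. In weight $p$ and degree $p(e+1)-2$, it is spanned by $\rho\iota$, where $\rho=Q^e$ for $p=2$ and $\rho=\beta Q^{(e+1)/2}$ for odd $p$. So there is a graded map $F_{p-1}\to S$ with $w_1\mapsto\iota$, and the obstruction to extending it over $F_p$ is a multiple of $\rho\iota$. Composing with the map $S\to k\otimes B^jH$ that sends $\iota$ to $z$, we conclude that $\rho z\ne0$.

Finally, $\rho z=\pm\sigma^j(\rho x)$, and $\sigma$ annihilates decomposables. So $\rho x$ is not decomposable. As $j$ varies, we obtain all the operations in the definition.
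\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Recognizing Thom spectra}

\begin{thm}\label{thm:main}
Let $2\le n\le\infty$, and let $(H,A)$ be an $\E_n$-torsor over $R$, with $H$ of finite type. Suppose that one of the following holds:
\begin{enumerate}
\item $H_*(H;W)$ is torsion-free;
\item $\pi_*(\kappa\otimes_RA)$ is concentrated in even degrees;
\item $R=\bS$ and $H_*(A;W)$ is torsion-free;
\item $R=\bS$, $n=\infty$, and $H_*(A)$ contains no versal class.
\end{enumerate}
Then $X=\Pt(H)$ is a connected $p$-complete $n$-fold loop space, and
\[(H,A)\simeq(\bS[X],Mf)\]
for the $n$-fold loop map $f\colon X\to BG$, $x\mapsto A_x$. The space of such presentations of $(H,A)$, with connected $p$-complete base, is contractible. Maps between two such torsors are the same as $n$-fold loop maps over $BG$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:kummer}(1) and \ref{thm:equiv}, we only have to show that $H$ is perfect. In case (1) this is Theorem \ref{thm:perfect}.

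In case (2), we have $\kappa\otimes_RA\simeq\kappa\otimes H$, and $\kappa$ is a nonzero $k$-algebra. So $H_*(H)$ is even, which implies (1).

In case (3), we have $\pi_0A=W$. The base change of the Galois map along $A\to W$ is an equivalence $W\otimes A\simeq W\otimes H$, so (1) holds again.

In case (4), $\theta\colon k\otimes A\to k\otimes H$ is an equivalence of $\E_\infty$-algebras, and Proposition \ref{prop:versal} applies.
\end{proof}

For $R=\bS$, the Hopf algebra $H$ has finite type if and only if $A$ does, so that conditions (3) and (4) concern the algebra $A$ alone. Condition (4) holds, for instance, if the degrees of the algebra generators of $H_*(A)$ form a set of density zero.

\begin{cor}\label{cor:points}
Let $A$ be a connective $\E_\infty$-algebra of finite type over $\bS$ with $H_0(A)=k$. Assume that $H_*(A;W)$ is torsion-free, or that $H_*(A)$ contains no versal class. The following are equivalent:
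\begin{enumerate}
\item $A$ is the Thom spectrum of an infinite loop map $X\to BGL_1\bS$ with $X$ connected.
\item There are a connective $\E_\infty$-algebra $H$, a lift of $\Map(H,-)$ to a functor with values in $\E_\infty$-spaces, and a natural action of it on $\Map(A,-)$, such that
\[\Map(A,B)\times\Map(H,B)\longrightarrow\Map(A,B)\times\Map(A,B)\]
is an equivalence for all $p$-complete $\E_\infty$-algebras $B$ over $\bS$.
\end{enumerate}
\end{cor}

\begin{proof}
By the Yoneda lemma, the data in (2) amount to a coalgebra $H$ and a comodule $A$ in $\E_\infty$-algebras, for which the Galois map is an equivalence. The two kinds of structure commute, so this is the same as an $\E_\infty$-algebra $(H,A)$ in $\cP$ with that property; compare \cite[Section 3.3]{Ell1}. Base change along $A\to k$ gives $k\otimes H\simeq k\otimes A$, so $H$ is a Hopf algebra of finite type. Thus (2) says that $A$ admits a torsor structure, and it implies (1) by Theorem \ref{thm:main}.

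Conversely, the map in (1) is $k$-orientable, since $H_0(A)\ne0$. So $(\bS[X],A)$ is a torsor by Theorem \ref{thm:kummer}.
\end{proof}

\subsection{Torsors over the $p$-complete sphere}

Definition \ref{def:torsor} also makes sense with $S^0_p$ in place of both $\bS$ and $R$. In particular, every torsor over $S^0$ gives such a torsor at each prime. Let $\Z$ act on $\bS$ through $\tau$, and hence on $BG$, where $G\subseteq GL_1\bS$.

\begin{cor}\label{cor:descent}
Let $2\le n\le\infty$. The $\infty$-category of finite type $\E_n$-torsors $(H,A)$ over $S^0_p$ with $H_*(H;\Z_p)$ torsion-free is equivalent to that of $\Z$-equivariant $n$-fold loop maps $f\colon X\to BG$, where $X$ is a connected $p$-complete $n$-fold loop space with $\Z$-action whose $p$-adic homology is torsion-free of finite type. The torsor corresponding to $f$ is $(\bS[X]^{h\Z},(Mf)^{h\Z})$.
\end{cor}

\begin{proof}
Let $M$ be a finite type $\bS$-module with a $\tau$-semilinear automorphism $g$. By Lang's theorem, $g-1$ is surjective on $H_m(M)$, and its kernel is an $\F_p$-form of $H_m(M)$. So $\bS\otimes_{S^0}M^{h\Z}\to M$ is an equivalence. Similarly $N\simeq(\bS\otimes_{S^0}N)^{h\Z}$ for $p$-complete spectra $N$ of finite type. Base change is therefore a symmetric monoidal equivalence from finite type $p$-complete spectra to the homotopy fixed points of $\Z$ acting on finite type $\bS$-modules.

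The conditions on $(H,A)$ can be checked after base change. It remains to take homotopy fixed points in the equivalence given by Theorems \ref{thm:equiv} and \ref{thm:main}. That equivalence is $\Z$-equivariant, because $\Th$ is natural in automorphisms of $\bS$.
\end{proof}

\subsection{Sharpness}

The simplest conceivable converse to the universal property would say that every torsor is a Thom spectrum. This is false for every $n$.

\begin{ex}\label{ex:free}
Let $N=\Sigma^2(\bS\otimes_{S^0}MU)$. Give $\bS\oplus N$ the trivial coalgebra structure, and let $H$ be the free $\E_n$-monoid on this pointed coalgebra. The forgetful functor from coalgebras preserves colimits and tensor products. So the underlying algebra of $H$ is the free $\E_n$-algebra on $N$. It is the versal algebra of the zero map $\Sigma^{-1}N\to\bS$, formed as in \cite[Definition 4.3]{AB}. Like every Hopf algebra, $H$ is a torsor under itself.

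However, $H$ is not the Thom spectrum of any $n$-fold loop map $f\colon X\to BGL_1\bS$. Otherwise the augmentation $H\to\bS$ would orient $f$, and we would have $H\simeq\bS[X]$ by \cite[Lemma 3.15 and Proposition 3.16]{AB}. The mod $p$ cohomology of the spectrum $H$ would then be an unstable module over the Steenrod algebra. But it has $H^*(\Sigma^2MU;\F_p)$ as a retract, and infinitely many Steenrod operations are nonzero on the Thom class.

For $n=1$, the algebra $H=\bigoplus_jN^{\otimes j}$ has even cells. So the bound $n\ge2$ in Theorem \ref{thm:main} is optimal. For $n\ge2$, the example shows that some hypothesis on the homology is needed. It also shows that the identification of versal algebras on a sphere with Thom spectra \cite[Theorem 4.10]{AB} does not extend to arbitrary spectra in place of the sphere.
\end{ex}

\begin{ex}
The base change from $S^0_p$ to $\bS$ cannot be omitted. In Corollary \ref{cor:descent}, take $X=K(\Z_p,2)$ with the generator of $\Z$ acting by $-1$, and take $f$ constant. This gives an even $\E_\infty$-torsor over $S^0_p$. It is not of the form $(S^0_p[X'],Mf')$, since for such a torsor $\Z$ acts trivially on the corresponding loop space.
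\end{ex}

\begin{ex}
The Hopf algebra has to be defined over the sphere. The polynomial algebra $k[t]$, with $t$ primitive of degree $2$, is an even Hopf algebra over $k$ which is strictly commutative and cocommutative. Strict cocommutativity forces $P^0=0$ on its dual in positive degrees. So it is not of the form $k[X]$ as an $\E_\infty$-coalgebra. By Theorem \ref{thm:perfect}, it does not lift to $\bS$, even as an $\E_2$-Hopf algebra.
\end{ex}

\begin{thebibliography}{GKRW}

\bibitem[AB]{AB} O. Antol\'in-Camarena and T. Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. 12 (2019), 56--78.

\bibitem[BB]{BB} T. Bachmann and R. Burklund, \emph{$\E_\infty$-coalgebras and $p$-adic homotopy theory}, arXiv:2402.15850.

\bibitem[Be]{Be} J. Beardsley, \emph{On bialgebras, comodules, descent data and Thom spectra in $\infty$-categories}, arXiv:1810.00734.

\bibitem[CCRY]{CCRY} S. Carmeli, B. Cnossen, M. Ramzi and L. Yanovski, \emph{Characters and transfer maps via categorification}, arXiv:2210.17364.

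\bibitem[CM]{CM} S. G. Chadwick and M. A. Mandell, \emph{$E_n$ genera}, Geom. Topol. 19 (2015), 3193--3232.

\bibitem[Cl]{Cl} A. Clark, \emph{Homotopy commutativity and the Moore spectral sequence}, Pacific J. Math. 15 (1965), 65--74.

\bibitem[CLM]{CLM} F. R. Cohen, T. J. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[GKRW]{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[HMS]{HMS} D. Husemoller, J. C. Moore and J. Stasheff, \emph{Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra 5 (1974), 113--185.

\bibitem[Lu1]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Lu2]{Ell1} J. Lurie, \emph{Elliptic cohomology I: Spectral abelian varieties}, preprint.

\bibitem[Lu3]{Ell2} J. Lurie, \emph{Elliptic cohomology II: Orientations}, preprint.

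\bibitem[Lu4]{Rot} J. Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint.

\bibitem[Ma]{Ma} M. A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[Ni]{Ni} T. Nikolaus, \emph{The generalized Segal conjecture and the coalgebraic Frobenius}, arXiv:2611.33372.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[QZ]{QZ} R. Quinn and Q. Zhu, \emph{Multiplicative equivariant Thom spectra \& structured Real orientations}, arXiv:2512.15573.

\bibitem[Ri]{Ri} F. Riedel, \emph{On the deformation theory of $\E_\infty$-coalgebras}, arXiv:2303.12958.

\bibitem[Ro]{Ro} J. Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. 192 (2008), no. 898.

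\bibitem[Sz]{Sz} R. Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

\bibitem[Yu]{Yu} A. Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. 36 (2023), 107--175.

\end{thebibliography}

\end{document}
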